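\documentclass[a4paper,11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bounds on the Expanding Locally Anisotropic metric in the Pioneer range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Expanding Locally Anisotropic (ELA) metric describes a mass in an expanding Universe through a free exponent $\alpha(r)$. Lower bounds of order $-10^{10}$ on this exponent, between $20$ and $70\,AU$, have been inferred from the Pioneer anomaly. We derive the exact radial two-way Doppler shift in this background and find that the term linear in the Hubble rate, on which those bounds rest, is absent. We then determine the optimal lower bound on $\alpha$ that follows from the null energy condition at the present epoch, and give it in closed form to about $5\%$. Throughout the Pioneer range it improves on the earlier bound by a factor of at least $34$ in $\alpha$ and $7\times10^{6}$ in the enclosed background mass. We also obtain bounds that allow phantom equations of state, bounds that require only a non-negative density, and a bound that needs the value of $\alpha$ at only one radius. The total excess mass of every profile with an outer cut-off is exactly zero, so such profiles contribute nothing to $\Omega_{CDM}$.
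\end{abstract}

\noindent keywords: gravitation, Pioneer, Doppler tracking, energy conditions, dark matter

\section{Introduction}

Doppler tracking of the Pioneer spacecraft between $20$ and $70\,AU$ revealed a frequency drift equivalent to a sunward acceleration of $(8.74\pm1.33)\times10^{-10}\,m\,s^{-2}$~\cite{Anderson}. A longer data set later favoured a drift that decays with time~\cite{T11}, and thermal models of the spacecraft account for it within the errors~\cite{Francisco,T12}. What remains of the anomaly is an upper limit, which can be used to test gravitational backgrounds.

Subtracting thermal recoil and outgassing, Castelo Ferreira~\cite{CF} obtained a mean residual of $0.4^{+2.1}_{-2.0}\times10^{-10}\,m\,s^{-2}$, counted positive outwards. He used it to constrain the ELA metric~\cite{PLB,eprint}, which in units $c=G=1$ reads
\begin{equation}
ds^2=(1-U)\,dt^2-\left(\frac{dr}{\sqrt{1-U}}-Hr\,(1-U)^{\alpha(r)/2}\,dt\right)^2-r^2d\Omega^2 .
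\label{metric}
\end{equation}
Here $r$ is the areal radius, $U=r_s/r$ with $r_s=2M$, and $H(t)$ is the Hubble rate. For $\alpha=0$ this is the McVittie metric~\cite{McV}. Apart from an arbitrarily small term that matters only at the origin, the ansatz of~\cite{CF} is
\begin{equation}
\alpha(r)=\left\{\begin{array}{ll}
3, & r<r_0=20\,AU,\\
\mbox{free}, & r_0\le r\le R_{max},\\
0, & r>R_{max}.
\end{array}\right.
\label{ansatz}
\end{equation}
The main result of~\cite{CF} is a lower bound on the free branch. One of the profiles which that bound allows, called $\alpha_{max}$ there, is
\begin{equation}
(1-U)^{\alpha}=e^{106.176}\,(r/1\,m)^{-3}.
\label{old}
\end{equation}
It runs from $\alpha=-2.0\times10^{10}$ at $20\,AU$ to $-5.8\times10^{10}$ at $70\,AU$, and we use it for all comparisons. Related work has fitted a constant exponent to planetary ephemerides~\cite{planets}, and a many-body version of~(\ref{metric}) to a galactic rotation curve~\cite{curves}. We know of no stronger bound on a free profile in the Pioneer range.

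The purpose of this paper is to find how much freedom the exponent really has. Our main result is that, if the source of~(\ref{metric}) obeys the null energy condition today, then for all $r\ge r_0$
\begin{equation}
(1-U)^{\alpha/2}\le 1+0.286\left[\ln\frac{r}{r_0}-\frac13\left(1-\frac{r_0^3}{r^3}\right)\right],
\label{main}
\end{equation}
and the coefficient cannot be lowered below $0.272$. These numbers refer to the cosmology of~\cite{CF}, in which the deceleration parameter $q$ satisfies $1+q=0.408$. In~\cite{CF} only a non-negative density was required, so we also work out what follows from that assumption alone, and what follows when the null energy condition is violated by a bounded amount. We further show that the frequency shift used in~\cite{CF} is not the measured one, and we give the corrected Pioneer bound.

Two lines of earlier work are close to ours. Carrera and Giulini~\cite{CG,CGrev} derived the two-way Doppler formula exactly for Robertson--Walker (RW) backgrounds and approximately for the McVittie metric. The dependence of its terms linear in $H$ on the choice of observers is discussed in~\cite{Spengler}. Our formula is exact for every $\alpha(r)$ and $H(t)$. For static metrics with $g_{tt}g_{rr}=-1$, which include~(\ref{metric}) when $H$ is constant, the null energy condition is known to be a linear inequality stating that the density does not increase outwards~\cite{Dymnikova,RW,WB}. When $H$ decreases with time the inequality is nonlinear and the density can increase. The problem solved here is by how much.

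Section~\ref{sec.Doppler} treats the Doppler shift and the acceleration, and section~\ref{sec.rho} the stress tensor and the total mass. The bounds are derived in section~\ref{sec.bounds}. The appendix contains the curvature calculation and a remainder estimate.

\section{Doppler shift and gravitational acceleration\label{sec.Doppler}}

Throughout we write
\begin{equation}
f=N^2=1-U,\quad w=f^{\alpha/2},\quad k=\frac{w}{N},\quad V=Hrw,\quad \epsilon=1+q=-\frac{\dot H}{H^2},
\end{equation}
and assume $r>r_s$, $H>0$ and $\epsilon>0$. Dots and primes denote derivatives with respect to $t$ and $r$. Numerical values use $\epsilon=0.408$, $H=2.28\times10^{-18}\,s^{-1}$ and $r_s=2953\,m$.

We take $\alpha$ to be $C^1$ and piecewise $C^2$. A jump in $\alpha$ makes the metric discontinuous, so we regard it as a limit of regular profiles. The bounds of section~\ref{sec.bounds} are pointwise, hence they pass to any limit of profiles that satisfy their hypotheses.

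With $dr_*=dr/f$ and $v=V/N=Hrk$, the radial part of~(\ref{metric}) is
\[
f\,[dt^2-(dr_*-v\,dt)^2].
\]
We work where $v<1$. As in~\cite{CF}, the station is at a fixed radius $r_e$ and the spacecraft moves farther out on the same radial line. A signal leaves at $t_0$ with frequency $\nu_0$, is returned coherently at $t_1$, and arrives at $t_2$ with frequency $\nu_2$. The ratio $\nu_2/\nu_0$ is the proper time between two neighbouring wave crests at emission divided by that at reception.

Light rays obey $dt/dr_*=1/(v\pm1)$. The separation $\delta t$ of two crests at equal radius therefore obeys
\begin{equation}
\frac{d\ln\delta t}{dr_*}=-\frac{\dot v}{(1\pm v)^2}.
\label{crest}
\end{equation}
Let the crests meet the spacecraft a coordinate time $\delta t_1$ apart, and let $\dot r_*$ be its coordinate velocity. Just before and just after the reflection,
\[
\delta t_{up}=\delta t_1\left(1-\frac{\dot r_*}{1+v}\right),\qquad
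\delta t_{down}=\delta t_1\left(1+\frac{\dot r_*}{1-v}\right).
\]
Their ratio is $(1-\beta)/(1+\beta)$, where $\beta=\dot r_*/(1-v^2+v\dot r_*)$. This is the relativistic sum of $\dot r_*-v$ and $v$, that is, the velocity of the spacecraft measured by a local observer at fixed $r$. The station clock runs at the rate $\sqrt{f(1-v^2)}$. Integrating~(\ref{crest}) along both rays, we obtain the exact result
\begin{equation}
\frac{\nu_2}{\nu_0}=\frac{1-\beta}{1+\beta}\;e^{E},
\label{doppler}
\end{equation}
\begin{equation}
E=\frac12\ln\frac{1-v^2(t_0,r_e)}{1-v^2(t_2,r_e)}
+\int_{up}\frac{\dot v\,dr_*}{(1+v)^2}-\int_{down}\frac{\dot v\,dr_*}{(1-v)^2}.
\label{E}
\end{equation}
Both integrals run from the station to the spacecraft.

As a check, take $M=0$ and $r_e=0$, with scale factor $a(t)$ and $v_1$ the value of $v$ at reflection. The integrals are $\ln[(1+v_1)a(t_0)/a(t_1)]$ and $\ln[(1-v_1)a(t_2)/a(t_1)]$, and~(\ref{doppler}) becomes the exact radial RW formula of~\cite{CG}.

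The exponent $E$ vanishes for constant $H$. In general the two integrals cancel at leading order. Let $L$ be the distance in $r_*$ from station to spacecraft, $\bar H$ the maximum of $H$ during the round trip, and $\bar v=\bar H\max(rk)$ along the path. Suppose that $\bar v\le1/10$, and that $|\dot H|\le\bar H^2$ and $|\ddot H|\le3\bar H^3$, as holds today in the $\Lambda CDM$ model. The appendix shows that
\begin{equation}
|E|\le\bar HL\,\bar v\,(8\bar v+9\bar HL).
\label{Ebound}
\end{equation}
This is of third order in $H$. It is below $10^{-24}$ out to $70\,AU$ whenever $V<300\,m\,s^{-1}$, which covers every profile considered below.

A spacecraft at fixed $r$ thus shows no shift of order $H$ or $H^2$. In~\cite{CF}, by contrast, a term $\Delta\nu/\nu_0\simeq-2Hr(2-w)$ is added to the ordinary Doppler shift $-2\dot r$, and it dominates all the fits. That term was obtained from ratios of coordinate components of the wave vector. Equation~(\ref{doppler}) shows that it does not appear in the measured frequency.

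Up to the negligible factor $e^E$, the background enters the data only through $\beta$. Consider a radial geodesic with proper time $\tau$, and put $r_\tau=dr/d\tau$ and $\Gamma=N\,dt/d\tau$. Contracting the Hessian~(\ref{hessian}) of $r$ twice with the four-velocity gives
\begin{equation}
\frac{d^2r}{d\tau^2}=-\frac{M}{r^2}+VV'-\epsilon HV\,\frac{\Gamma^2}{N}.
\end{equation}
Let $F=f-V^2$ and $\mathcal E=\sqrt{F+r_\tau^2}$, so that $\beta=r_\tau/\mathcal E$. Differentiating,
\begin{equation}
\frac{d\beta}{d\tau}=\frac{1}{\mathcal E}\left(-\frac{M}{r^2}+VV'\right)-\epsilon HV\,\frac{\Gamma(F\Gamma+Vr_\tau)}{N\mathcal E^3}.
\end{equation}
In the Solar System $\mathcal E$, $\Gamma$, $F$ and $N$ differ from $1$ by terms of order $U$, $\beta^2$ and $V^2$. To leading order the whole anomalous Doppler acceleration is therefore
\begin{equation}
a_\alpha=VV'-\epsilon HV .
\label{acc}
\end{equation}
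To this order it coincides with the physical acceleration found in~\cite{CF}.

\section{Mass-energy density and pressures\label{sec.rho}}

The stress tensor is diagonal in the frame of the observers orthogonal to the slices of constant $t$. Its components were given in~\cite{PLB,CF}, and the appendix rederives them in the compact form
\begin{equation}
\begin{aligned}
8\pi\rho&=\frac{(rV^2)'}{r^2},\qquad\qquad 8\pi(\rho+p_r)=2\epsilon H^2k,\\
8\pi(\rho+p_\theta)&=\frac{V^2}{r^2}-(VV')'+\epsilon H\,\frac{(rV)'}{rN}.
\end{aligned}
\label{stress}
\end{equation}
As in~\cite{CF}, these include the cosmological constant. Since $\rho+p_r>0$, the null energy condition is equivalent to $\rho+p_\theta\ge0$. It holds for any mixture of cold dark matter, radiation, ordinary minimally coupled scalar fields and a cosmological constant. It also follows from the dominant energy condition, which expresses causal flow of energy~\cite{HE}.

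We introduce the variables
\[
x=\ln\frac r{r_0},\qquad y=w^2=(1-U)^\alpha,\qquad \sigma=\frac{\rho}{\rho_{RW}},\qquad n=\frac{8\pi(\rho+p_\theta)}{H^2},
\]
where $\rho_{RW}=3H^2/8\pi$, and denote derivatives in $x$ by subscripts. Then~(\ref{stress}) gives $\sigma=y+y_x/3$ and
\begin{equation}
n=-\frac12\,(y_{xx}+3y_x)+\frac{\epsilon}{N}\,(2w+w_x)
=-\frac32\,\sigma_x+\frac{\epsilon\,(y+3\sigma)}{2Nw}.
\label{n}
\end{equation}
In terms of the radial tension $z=-8\pi p_r/H^2=3\sigma-2\epsilon k$, and using $N_x/N=U/(2f)$, these relations become the first-order system
\begin{equation}
y_x=-3y+2\epsilon k+z,\qquad z_x=\epsilon\left(4+\frac Uf\right)k-2n,\qquad k=\sqrt{y/f}.
\label{system}
\end{equation}

The Misner--Sharp mass~\cite{MS} inside the radius $r$ is $r(1-F)/2=M+m$, with
\begin{equation}
m=\frac12\,rV^2=\frac{4\pi}{3}\,r^3\rho_{RW}\,y,\qquad m'=4\pi r^2\rho .
\label{mass}
\end{equation}
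Thus $(1-U)^\alpha$ is the mean background density inside $r$, in units of the cosmological density. Since $y=1$ beyond $R_{max}$, the total mass in excess of $M$ and of the RW background is
\begin{equation}
M_\alpha=\lim_{r\to\infty}\frac{4\pi}{3}\,r^3\rho_{RW}\,(y-1)=0
\label{zero}
\end{equation}
for every profile of the form~(\ref{ansatz}).

The non-zero values found in~\cite{CF} come from integrating $\rho$ over the open branches only. By~(\ref{mass}), a jump $\Delta y$ at radius $r$ carries a shell of mass $H^2r^3\Delta y/2$, however it is smoothed. The expression for $M_\alpha$ in~\cite{CF} is exactly minus the sum of the shell masses at $r_0$ and $R_{max}$. With the shells included, the contribution to $\Omega_{CDM}$ vanishes.

\section{Bounds on $\alpha$\label{sec.bounds}}

We consider five hypotheses separately, each at the present epoch only:
\begin{itemize}
\item[(i)] the Pioneer limit on $a_\alpha$, with no energy condition;
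\item[(ii)] $\rho\ge0$ for $r\ge r_0$, including at the cut-off;
\item[(iii)] the null energy condition for $r\ge r_0$;
\item[(iv)] $\rho+p_\theta\ge-\kappa\rho$ for $r\ge r_0$, with a constant $\kappa\ge0$;
\item[(v)] the null energy condition outside the Sun, without the ansatz~(\ref{ansatz}).
\end{itemize}
Cases (i), (iii) and (iv) use only the inner branch of~(\ref{ansatz}). Since $|\ln f|\ge U$, any bound $w\le\bar w$ with $\bar w\ge1$ gives
\begin{equation}
\alpha\ge-\frac2U\,\ln\bar w .
\label{convert}
\end{equation}

We use the following elementary estimate twice. If $\varphi>0$ and $d\varphi/ds\le B+A(s)/\varphi$, with $A\ge0$ and a constant $B\ge0$, then for $s\ge s_0$
\begin{equation}
\varphi\le h+B\,(s-s_0),\qquad h=\left(\varphi(s_0)^2+2\int_{s_0}^sA\right)^{1/2}.
\label{elem}
\end{equation}
Indeed $dh/ds=A/h$, so $\varphi-h-B(s-s_0)$ starts at zero and is non-increasing wherever it is positive.

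\paragraph{(i) The Pioneer data.}
The whole error band of~\cite{CF} lies within $\pm a_*$, where $a_*=4\times10^{-10}\,m\,s^{-2}$. By~(\ref{acc}), the condition $a_\alpha\le a_*$ reads $V'\le\epsilon H+a_*/V$. Hence
\begin{equation}
V(r)\le\sqrt{V(r_0)^2+2a_*(r-r_0)}+\epsilon H(r-r_0),\qquad V(r_0)\le Hr_0 .
\label{pioneer}
\end{equation}
This gives $V<78\,m\,s^{-1}$ up to $70\,AU$. The corrected Pioneer bound on $\alpha$ is weaker than~(\ref{old}) by a factor of up to about two.

Averaging~(\ref{acc}) over the range, of length $\Delta r=50\,AU$, also gives
\[
\langle a_\alpha\rangle\ge-\frac{V(r_0)^2}{2\Delta r}-\epsilon H\max V>-10^{-16}\,m\,s^{-2}.
\]
A regular profile therefore cannot produce a measurable mean sunward acceleration. We note too that $a_\alpha=0$ whenever $V'=\epsilon H$, whatever the value of $V(r_0)$. At the order of~(\ref{acc}), Doppler data cannot bound $\alpha$ without some boundary information.

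\paragraph{(ii) Non-negative density.}
By~(\ref{mass}), $r^3y$ is non-decreasing. It equals $(r_0-r_s)^3$ at $r_0$ and $R_{max}^3$ at $R_{max}$. Between these radii, therefore,
\begin{equation}
-\frac3U\,\ln\frac{R_{max}}{r}\ \le\ \alpha(r)\ \le\ \frac3U\,\ln\frac{r}{r_0-r_s}.
\label{positive}
\end{equation}
The limiting profiles are the $\rho=0$ solutions of~\cite{CF}, whose integration constant is now fixed by the two ends of the ansatz. The lower bound is stronger than~(\ref{old}) whenever $R_{max}<1.5\times10^4\,AU$. This includes the three cut-offs tabulated in~\cite{CF}, namely $95.5$, $183.3$ and $10930\,AU$. The upper bound does not need a cut-off.

\paragraph{(iii) The null energy condition.}
We first prove a comparison principle that covers (iii) and (iv) together. The argument is the standard one for cooperative systems, going back to Kamke~\cite{Kamke}.

\emph{Let two positive profiles $w$ and $\bar w$ satisfy $n\ge-3\kappa\sigma$ and $\bar n\le-3\kappa\bar\sigma$ for $r\ge r_0$, with $y\le\bar y$ and $z\le\bar z$ at $r_0$. Then $y\le\bar y$, $z\le\bar z$ and $\sigma\le\bar\sigma$ for all $r\ge r_0$.}

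To see this, use $3\sigma=z+2\epsilon k$ in~(\ref{system}) and subtract:
\begin{align*}
(y-\bar y)_x&=-3(y-\bar y)+2\epsilon(k-\bar k)+(z-\bar z),\\
(z-\bar z)_x&\le\epsilon\,(4+U/f+4\kappa)(k-\bar k)+2\kappa(z-\bar z).
\end{align*}
On a compact interval, $k-\bar k=(y-\bar y)/[f(k+\bar k)]$ is at most a constant times the positive part $(y-\bar y)_+$. Hence $d=(y-\bar y)_++(z-\bar z)_+$ satisfies $d_x\le Cd$ almost everywhere, for some constant $C$. Since $d=0$ at $r_0$, Gronwall's inequality gives $d\equiv0$. The bound on $\sigma$ follows from $3\sigma=z+2\epsilon k$.

Now take $\kappa=0$. At $r_0$ the inner branch gives $w=w_0=N_0^3$ and $w_x=w_1=\frac32U_0N_0$, where $N_0$ and $U_0\approx10^{-9}$ are evaluated at $r_0$. Consider the profiles with the same initial data
\begin{equation}
w^{(b)}=w_0+\frac{w_1}{3}\,(1-e^{-3x})+b\,g(x),\qquad g(x)=x-\frac13\,(1-e^{-3x}).
\label{family}
\end{equation}
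They satisfy $w_{xx}+3w_x=3b$, and $w_x$ lies between $w_1$ and $b$. Substitution in~(\ref{n}) gives
\begin{equation}
n=\left(\frac{2\epsilon}{N}-3b\right)w+w_x\left(\frac{\epsilon}{N}-w_x\right).
\label{nfamily}
\end{equation}
Put $\epsilon_0=\epsilon/N_0$, so that $\epsilon\le\epsilon/N\le\epsilon_0$ for $r\ge r_0$, and define
\begin{equation}
b_-=\frac{2\epsilon}{3}=0.272,\qquad b_+=\frac{2\epsilon_0}{3}+\frac{\epsilon_0^2}{12w_0}<0.286 .
\label{b}
\end{equation}
For $b=b_+$ the first term of~(\ref{nfamily}) is at most $-\epsilon_0^2/4$, because $w\ge w_0$, and the second is at most $\epsilon_0^2/4$. Thus $n\le0$, and every profile obeying the null energy condition has $w\le w^{(b_+)}$. Since $w_0+w_1/3=N_0(1-U_0/2)<1$, this proves~(\ref{main}), and hence
\begin{equation}
\alpha(r)\ge-\frac{2r}{r_s}\,\ln\left[1+b_+\,g\!\left(\ln\frac r{r_0}\right)\right].
\label{nec}
\end{equation}
No weak-field expansion has been used.

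For $b=b_-$ both terms of~(\ref{nfamily}) are non-negative. So $w^{(b_-)}$ obeys the null energy condition, and it has positive density. It differs from $1+b_-g$ by less than $2\times10^{-9}$, which shows that the coefficient in~(\ref{main}) cannot be taken below $0.272$.

The exact optimum is the solution $W$ of $n=0$ with initial data $(w_0,w_1)$. The comparison principle traps its variables $(y,z)$ between those of $w^{(b_-)}$ and $w^{(b_+)}$, so it exists for all $r\ge r_0$ and has positive density. It obeys the null energy condition itself, and it lies above every other profile that does. It therefore attains the least possible $\alpha$, and the greatest possible $\rho$, at all radii simultaneously.

Requiring some finite cut-off does not improve this bound. We can follow $W$ or $w^{(b_-)}$ to any radius at which $y>1$ and then prescribe $\sigma$, with $y$ determined by $(r^3y)_x=3r^3\sigma$. First lower $\sigma$ monotonically to $1$, which keeps $n\ge0$ by~(\ref{n}). After that $r^3(y-1)$ is a positive constant. Next take $\sigma=1-\eta\chi(x-x_*)$, with $\chi\ge0$ a fixed smooth bump. A suitable $\eta\propto e^{-3x_*}$ removes the constant, leaving $\alpha=0$ beyond the bump. For large $x_*$ we keep $\sigma>0$ and $n\ge0$, because $\sigma_x$ is small while the last term of~(\ref{n}) exceeds $\epsilon/2$.

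Evaluating $w^{(b_+)}$ and its density, we find throughout the Pioneer range
\begin{equation}
(1-U)^\alpha<1.61,\qquad\rho<1.84\,\rho_{RW}.
\label{numbers}
\end{equation}
For the profile~(\ref{old}), $(1-U)^\alpha$ lies between $1.1\times10^7$ and $4.9\times10^8$. If also $\rho\ge0$, then~(\ref{acc}), written as $a_\alpha=H^2r\,[(3\sigma-y)/2-\epsilon w]$, gives $|a_\alpha|<2\times10^{-22}\,m\,s^{-2}$. All four fits of~\cite{CF} exceed~(\ref{numbers}), so no smoothing of their jump at $20\,AU$ can make them obey the null energy condition.

\paragraph{(iv) Phantom equations of state.}
Where $\rho>0$, hypothesis (iv) says that $\omega_\theta=p_\theta/\rho\ge-1-\kappa$. It thus allows the kind of angular phantom behaviour discussed in~\cite{CF}. Take $\bar w=e^{\gamma x}$ with $\gamma=\kappa+2\epsilon_0/3$. Then $3\bar\sigma=(3+2\gamma)\bar w^2$, and since $\bar w\ge1$,
\[
\bar n+3\kappa\bar\sigma=-\epsilon_0\left(2+\frac{4\gamma}{3}\right)\bar w^2+\frac{\epsilon}{N}\,(2+\gamma)\,\bar w\le0 .
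\]
At $r_0$ we have $\bar y=1>y$ and $\bar z-z\ge2\gamma-2\epsilon(N_0^{-1}-N_0^2)>0$. The comparison principle gives $w\le\bar w$, so
\begin{equation}
\alpha(r)\ge-\frac{2r}{r_s}\,(\kappa+0.273)\,\ln\frac r{r_0}.
\label{phantom}
\end{equation}
To reach the value~(\ref{old}) at $70\,AU$, a profile of positive density needs $\omega_\theta<-7$ somewhere. To reach it at $30\,AU$, it needs $\omega_\theta<-23$.

\paragraph{(v) A bound from a single radius.}
The choice $\alpha=3$ out to $20\,AU$ is a modelling assumption, and we now remove it. Let $u=\ln(r-r_s)$, so that $\partial_u=f\partial_x$ and $f_u=fU$. Substituting $y=fk^2$ in~(\ref{n}) gives
\[
fn=-(kk_u)_u-(3-2U)\,kk_u-fUk^2+\epsilon\left(2-\frac{3U}{2}\right)k+\epsilon k_u .
\]
The function $\mu=r^2(r-r_s)$ satisfies $\mu_u=(3-2U)\mu$. We therefore have the exact identity
\begin{equation}
\frac{dJ}{du}=-\mu\left[fn+fUk^2+\epsilon\left(1-\frac U2\right)k\right],\qquad J=\mu\,k\,(k_u-\epsilon).
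\label{J}
\end{equation}
Thus $J$ decreases wherever the null energy condition holds.

Suppose that it holds on $[r_1,r]$, with $r_s<r_1<r_2<r$. Put
\[
J_+=\max\{J(r_2),0\},\qquad I(r_a,r_b)=\int_{r_a}^{r_b}\frac{dr}{r^4f^2},
\]
and note that $du/\mu=dr/(r^4f^2)$. If $J_+>0$, then $kk_u\ge J_+/\mu$ on $[r_1,r_2]$. Integrating gives
\[
2J_+I(r_1,r_2)\le k(r_2)^2,
\]
which is trivially true also when $J_+=0$. Beyond $r_2$ we have $k_u\le\epsilon+J_+/(\mu k)$, so~(\ref{elem}) applies with
\[
h^2=k(r_2)^2+2J_+I(r_2,r)\le k(r_2)^2\left[1+\frac{I(r_2,\infty)}{I(r_1,r_2)}\right]\le\frac{k(r_2)^2}{1-(r_1/r_2)^3}.
\]
The last step uses that $f^{-2}$ decreases with $r$. We conclude that
\begin{equation}
w(r)\le k(r)\le\frac{k(r_2)}{\sqrt{1-(r_1/r_2)^3}}+\epsilon\,\ln\frac{r-r_s}{r_2-r_s}.
\label{single}
\end{equation}
The value of $\alpha$ at one radius bounds it at all larger radii, with no assumption on its slope. This holds for any central mass, including in the strong-field region. The profile $w^{(b_-)}$ shows that logarithmic growth does occur.

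For the Sun take $r_1=R_\odot=6.96\times10^8\,m$ and $r_2=2R_\odot$, and assume only $\alpha(r_2)\ge0$. Then $w<4.72$ from $r_2$ out to $70\,AU$, $w<8$ out to $1\,pc$, and $w<18$ out to the Hubble radius.

Table~\ref{table} evaluates the closed-form bounds of this section.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcrrrr}
 & Eq. & $30\,AU$ & $40\,AU$ & $50\,AU$ & $70\,AU$\\ \hline
Profile allowed in~\cite{CF} & (\ref{old}) & $-28.5$ & $-36.3$ & $-43.7$ & $-57.6$\\ \hline
(i) Pioneer data, corrected & (\ref{pioneer}) & $-45.7$ & $-61.2$ & $-76.4$ & $-107$\\
(ii) $\rho\ge0$, $R_{max}=183.3\,AU$ & (\ref{positive}) & $-8.26$ & $-9.26$ & $-9.88$ & $-10.3$\\
(iii) Null energy condition & (\ref{nec}) & $-0.146$ & $-0.441$ & $-0.808$ & $-1.67$\\
\qquad value attained by $w^{(b_-)}$ & (\ref{family}) & $-0.138$ & $-0.420$ & $-0.771$ & $-1.60$\\
(iv) $\omega_\theta\ge-2$ & (\ref{phantom}) & $-1.57$ & $-3.58$ & $-5.91$ & $-11.4$\\
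(v) $n\ge0$, $\alpha(2R_\odot)\ge0$ & (\ref{single}) & $-4.48$ & $-6.09$ & $-7.71$ & $-11.0$\\ \hline
\end{tabular}
\end{center}
\caption{Lower bounds on $\alpha$, and two comparison profiles, in units of $10^9$.\label{table}}
\end{table}

\section{Conclusions}

The radial two-way Doppler shift in the ELA background is the special-relativistic shift for the velocity relative to observers at fixed areal radius, up to a term of third order in $H$. The bounds of~\cite{CF} therefore do not follow from the Pioneer data, which give only~(\ref{pioneer}).

Much stronger bounds follow from the stress tensor. Under the null energy condition we have found the optimal lower bound on $\alpha$ and enclosed it between two explicit profiles whose coefficients differ by about $5\%$. Between $20$ and $70\,AU$ it improves on~\cite{CF} by a factor of at least $34$ in $\alpha$ and $7\times10^6$ in the enclosed background mass. With non-negative density, the remaining acceleration is twelve orders of magnitude below the Pioneer limit. An improvement persists if $\omega_\theta$ may fall to $-2$, or if the inner branch is replaced by a condition at one radius. It also persists with $\rho\ge0$ alone, for cut-offs below $1.5\times10^4\,AU$.

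Bounds (ii)--(v) are consistency conditions on the spherical metric~(\ref{metric}). They place no limit on real dark matter in the Solar System, and they do not cover the many-body metrics of~\cite{curves}. What they show is that the ansatz~(\ref{ansatz}) cannot represent a dense dark halo: without phantom matter its density stays below twice the cosmological value throughout the Pioneer range, and in every case its total excess mass is zero.

\appendix
\section{Appendix}

We first derive~(\ref{stress}), using the signature $(-+++)$. An orthonormal frame for the $(t,r)$ plane is $e_0=N^{-1}\partial_t+V\partial_r$ and $e_1=N\partial_r$, with $[e_0,e_1]=N'e_0-V'e_1$. Hence
\[
\nabla_0e_0=N'e_1,\quad\nabla_0e_1=N'e_0,\quad\nabla_1e_0=V'e_1,\quad\nabla_1e_1=V'e_0 .
\]
Since $e_0r=V$, $e_1r=N$ and $NN'=M/r^2$, we have $(\nabla r)^2=F$ and
\begin{equation}
r_{;00}=\frac{\dot V}{N}+VV'-\frac{M}{r^2},\qquad r_{;11}=\frac{M}{r^2}-VV',\qquad r_{;01}=0 .
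\label{hessian}
\end{equation}
Half the scalar curvature of this plane is
\[
K=e_0(V')+V'^2-e_1(N')-N'^2=\frac{\dot V'}{N}+(VV')'+\frac{2M}{r^3}.
\]
With $\Box r=r_{;11}-r_{;00}$, the frame components of the Einstein tensor of a spherically symmetric metric are
\[
G_{ab}=-\frac2r\,r_{;ab}+g_{ab}\left(\frac{2\,\Box r}{r}+\frac{F-1}{r^2}\right),\qquad G_{22}=G_{33}=\frac{\Box r}{r}-K,
\]
where $a,b\in\{0,1\}$. Substitution gives $G_{01}=0$ and
\begin{gather*}
G_{00}=\frac{V^2}{r^2}+\frac{2VV'}{r},\qquad G_{00}+G_{11}=-\frac{2\dot V}{rN},\\
G_{00}+G_{22}=\frac{V^2}{r^2}-(VV')'-\frac{(r\dot V)'}{rN}.
\end{gather*}
With $\dot V=-\epsilon HV$ these are~(\ref{stress}).

To prove~(\ref{Ebound}), fix $r$ and let $\psi(t,s)=\dot v/(1+sv)^2$ for $|s|\le1$. The hypotheses give $|\dot v|\le\bar H\bar v$, $|\ddot v|\le3\bar H^2\bar v$ and $1+sv\ge0.9$. Therefore
\[
|\partial_s\psi|\le\frac{2\bar H\bar v^2}{0.9^3}\le2.75\,\bar H\bar v^2,\qquad
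|\partial_t\psi|\le\frac{3\bar H^2\bar v}{0.9^2}+\frac{2\bar H^2\bar v^2}{0.9^3}\le4\bar H^2\bar v .
\]
The integrands in~(\ref{E}) are $\psi$ at $s=1$ and at $s=-1$, evaluated at times separated by at most $t_2-t_0\le L+L/0.9<2.2L$. The two integrals thus differ by at most $L\,(5.5\,\bar H\bar v^2+8.8\,\bar H^2\bar vL)$. The first term of~(\ref{E}) is $\int_{t_0}^{t_2}v\dot v\,(1-v^2)^{-1}dt$ at $r_e$, which is at most $2.3\,\bar HL\bar v^2$ in magnitude. Adding the two estimates gives~(\ref{Ebound}).

\begin{thebibliography}{99}
\bibitem{Anderson} J. D. Anderson et al., Phys. Rev. D 65 (2002) 082004, gr-qc/0104064.
\bibitem{T11} S. G. Turyshev, V. T. Toth, J. Ellis and C. B. Markwardt, Phys. Rev. Lett. 107 (2011) 081103, arXiv:1107.2886.
\bibitem{Francisco} F. Francisco, O. Bertolami, P. J. S. Gil and J. P\'aramos, \emph{Modelling the reflective thermal contribution to the acceleration of the Pioneer spacecraft}, arXiv:1103.5222.
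\bibitem{T12} S. G. Turyshev et al., \emph{Support for the thermal origin of the Pioneer anomaly}, Phys. Rev. Lett. 108 (2012) 241101, arXiv:1204.2507.
\bibitem{CF} P. Castelo Ferreira, \emph{Constraining an Expanding Locally Anisotropic metric from the Pioneer anomaly}, arXiv:1202.6189.
\bibitem{PLB} P. Castelo Ferreira, \emph{An Expanding Locally Anisotropic (ELA) metric describing matter in an expanding Universe}, arXiv:1006.1617.
\bibitem{eprint} P. Castelo Ferreira, \emph{A locally anisotropic metric for matter in an expanding Universe: I}, arXiv:0907.0847.
\bibitem{McV} G. C. McVittie, Mon. Not. R. Astron. Soc. 93 (1933) 325.
\bibitem{planets} P. Castelo Ferreira, \emph{Planetary motion on an expanding locally anisotropic background}, arXiv:1203.1844.
\bibitem{curves} P. Castelo Ferreira, \emph{Parameterizing the flattening of galaxies rotation curves on an expanding locally anisotropic background}, arXiv:1006.1619.
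\bibitem{CG} M. Carrera and D. Giulini, \emph{On Doppler tracking in cosmological spacetimes}, Class. Quantum Grav. 23 (2006) 7483, gr-qc/0605078.
\bibitem{CGrev} M. Carrera and D. Giulini, Rev. Mod. Phys. 82 (2010) 169, arXiv:0810.2712.
\bibitem{Spengler} F. Spengler, A. Belenchia, D. R\"atzel and D. Braun, \emph{Influence of cosmological expansion in local experiments}, arXiv:2109.03280.
\bibitem{Dymnikova} I. Dymnikova, \emph{Cosmological term as a source of mass}, gr-qc/0112052.
\bibitem{RW} A. K. Ridgway and M. B. Wise, \emph{Static spherically symmetric Kerr--Schild metrics and implications for the classical double copy}, arXiv:1512.02243.
\bibitem{WB} Z.-L. Wang and E. Battista, \emph{Energy conditions in static, spherically symmetric spacetimes and effective geometries}, arXiv:2604.16545.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973), section 4.3.
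\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. 136 (1964) B571.
\bibitem{Kamke} E. Kamke, Acta Math. 58 (1932) 57.
\end{thebibliography}

\end{document}
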